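\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsfonts}
\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{theo}{Theorem}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Lip}{\operatorname{Lip}}

\begin{document}

\begin{center}
{\sc \Large A Doubling Projective Metric
\medskip

with No Euclidean Embedding}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent We construct a complete metric on the plane whose geodesics are exactly the straight lines. The metric is doubling, and even Ahlfors $2$-regular, yet it has no bi-Lipschitz embedding into a Euclidean space, or into any Banach space with the Radon--Nikod\'ym property. We also show that a projective metric in dimension $n$ does embed into $\R^n$ whenever the identity map is quasisymmetric, whether or not the metric comes from a measure on hyperplanes.
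\medskip

\noindent \emph{Index Terms} --- Projective metrics, Hilbert's fourth problem, Bi-Lipschitz embeddings, Doubling spaces, Integral geometry.
\medskip

\noindent \emph{2020 Mathematics Subject Classification}: 30L05, 53C65, 46B85.
\end{abstract}

\section{Introduction}

One way of measuring the distance between two points is to count the hyperplanes that separate them. When the count is taken with respect to a measure on hyperplanes, straight segments are automatically shortest paths. This observation of Busemann \cite{Bus} supplies a large family of solutions to Hilbert's fourth problem, among them the Euclidean and hyperbolic metrics. Since these two examples behave so differently, one would like to know when such a distance can be reproduced, up to a constant factor, by finitely many Euclidean coordinates.
\medskip

Let $\Omega\subset\R^n$ be open and convex, $n\geq2$, and let $|\cdot|$ be the Euclidean norm. A continuous metric $d$ on $\Omega$ is {\it projective} if
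$$d(x,z)+d(z,y)=d(x,y)\quad\Longleftrightarrow\quad z\in[x,y].$$
It is of {\it Busemann type} if there is a Borel measure on hyperplanes, giving no mass to those through any fixed point, such that $d(x,y)$ is the measure of the hyperplanes meeting $[x,y]$. Every projective metric on the plane is of Busemann type (Pogorelov \cite{Pog}, Ambartzumian \cite{Amb}, Alexander \cite{Ale}). For $n\geq 3$ this fails, even for norms. A map $f$ from $\Omega$ to a normed space is a {\it bi-Lipschitz embedding} if, for some $c,C>0$,
$$c\,d(x,y)\leq\|f(x)-f(y)\|\leq C\,d(x,y).$$
If the target is finite-dimensional, then $d$ must be {\it doubling}: each ball is covered by a bounded number of balls of half its radius.
\medskip

The embedding problem for projective metrics was taken up by Kovalev \cite{Kov}. He proved that a Busemann-type metric embeds into $\R^n$ if its measure is uniformly transverse, meaning that a fixed share of the hyperplanes meeting any segment cross it at an angle bounded away from zero. Such a metric has balls that are roughly round. Two questions are left open by this result and, as far as we know, by later work.
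\begin{enumerate}
\item[$(1)$] If roundness is dropped, does the doubling condition alone guarantee an embedding into some Euclidean space?
\item[$(2)$] If roundness is kept, can the measure on hyperplanes be dispensed with?
\end{enumerate}
In this paper, we answer the first question negatively and the second positively. The construction and the results are presented in Section 2 and proved in Section 3, with the help of some lemmas postponed to Section 4.
\medskip

There was reason to hope for a positive answer to $(1)$. Lang and Plaut \cite{LP} showed that doubling is sufficient for geodesic spaces whose distance function is convex and whose geodesic segments extend to rays. In a complete projective metric, geodesics are unique and extend uniquely to lines. For general spaces, on the other hand, doubling is far from sufficient. Semmes \cite{Sem} gave counterexamples among deformations of Euclidean spaces, and Laakso \cite{Laa} found a conformal deformation of the plane that embeds into no uniformly convex space, although the identity map is quasisymmetric. A recent preprint \cite{OAI} gives counterexamples inside Hilbert space; see also the survey of David, Pankka, and Tyson \cite{DPT}. These constructions do not keep the geodesics straight. In fact, our answer to $(2)$ shows that Laakso's phenomenon cannot occur for a projective metric in any dimension.
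\medskip

Several of our tools are classical. Iterated diamonds as an obstruction to embeddings are due to Laakso \cite{Laa}, Lang and Plaut \cite{LP}, and Newman and Rabinovich \cite{NR}. Their relation to the Radon--Nikod\'ym property comes from Cheeger and Kleiner \cite{CK} and Ostrovskii \cite{Ost}, whose martingale argument we adapt. The idea of seeking the embedding among monotone maps is Kovalev's \cite{Kov}. We combine it with Hamel's equations \cite{Ham} and a standard smoothing by averaging (see Pogorelov \cite{Pog} and Szab\'o \cite{Sza}). The new ingredients are a way of producing diamonds with straight lines while controlling the doubling constant, and a formula for the embedding that involves only the metric.

\section{A doubling projective metric}

Our metric is a limit of weighted counts of parallel lines. For $a\in\R$ and $x=(x_1,x_2)$, put $\ell_a(x)=x_2-ax_1$. A {\it bundle} is a pair $B=(a,\rho)$, where $\rho$ is a positive, Lipschitz, $1$-periodic function. It stands for the lines $\{\ell_a=t\}$ of slope $a$, weighted by $\rho(t)\,\mathrm dt$. For an interval $I$ we write $|I|$ for its length and $\rho(I)=\int_I\rho$. The weight of the lines meeting a compact convex set $K$, and the associated distance, are
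$$\nu_B(K)=\rho\big(\ell_a(K)\big),\qquad d_B(x,y)=\nu_B([x,y]).$$
A {\it system} $\mathcal S$ is a finite family of bundles, and $\nu_{\mathcal S}$, $d_{\mathcal S}$ denote the corresponding sums. Thus $d_{\mathcal S}$ is a continuous pseudometric, additive along segments.
\medskip

Let $\mathcal S=\{(a_i,\rho_i):1\leq i\leq N\}$ be a system, let $\theta\in(0,1/4)$, and let $\lambda\geq2$ be an integer. Set
$$\varepsilon=\lambda^{-N-1},\qquad \eta=\lambda^{-N-2}.$$
Let $\psi$ be the $1$-periodic tent function that vanishes on $[\theta,1]$ and equals $1$ at $\theta/2$. Define $h=\eta e^{s\psi}$, with $s>0$ chosen so that $\int_0^1h=1$. Since $\psi\geq1/2$ on a set of measure $\theta/2$, we have $s\leq2\log(2/(\theta\eta))$. Hence, for fixed $N$ and $\theta$,
\begin{equation}\label{profile}
h=\eta\ \mbox{ on }[\theta,1],\qquad \Lip(\log h)=O(\log\lambda).
\end{equation}
The {\it refinement} $\mathcal S^\lambda$ is obtained by replacing each $(a_i,\rho_i)$ with two {\it children}
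$$\big(a_i\pm\varepsilon,\ \rho_i^\lambda/2\big),\qquad\mbox{where }\ \rho_i^\lambda(t)=\rho_i(t)\,h(\lambda^it).$$
In words, the weight of each bundle is pushed into thin strips, and the bundle is then split into two slightly different directions. To the $i$-th bundle of $\mathcal S$ we attach the {\it window}
$$[r_i,R_i]=\big[\lambda^{-i-1/3},\ \lambda^{-i+1/3}\big],$$
which is the range of lengths at which its new strips are visible.
\medskip

Repeating this operation, and adding a few light bundles at each step, leads to our main result. Recall that the Banach spaces with the Radon--Nikod\'ym property include all reflexive spaces and $\ell_1$.

\begin{theo}[Doubling is not sufficient]\label{main}
There exist a complete projective metric $d$ on $\R^2$ and a constant $C$ such that:
\begin{enumerate}
\item[$(i)$] For every integer $k\geq1$, every ball of radius $r$ is covered by $Ck^2$ sets of diameter at most $r/k$. In particular, $d$ is doubling.
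\item[$(ii)$] $(\R^2,d)$ has no bi-Lipschitz embedding into a Banach space with the Radon--Nikod\'ym property.
\end{enumerate}
\end{theo}

\begin{cor}[Regularity of the example]\label{coro}
The space $(\R^2,d)$ is Ahlfors $2$-regular, is quasisymmetrically equivalent to the Euclidean plane, and embeds isometrically into an $L^1$ space.
\end{cor}

The two conclusions of the theorem pull in opposite directions. Diamonds appear where two sibling bundles outweigh all the others, so the densities must have deep gaps. But a convex gap bounded by many heavy strips looks like a star with many branches, and this destroys doubling. The separated frequencies $\lambda^i$ prevent it: we shall see that four chords always account for a fixed share of the lines meeting a convex set.
\medskip

The balls of our example are necessarily very eccentric, as the second theorem shows.

\begin{theo}[Roundness is sufficient]\label{positive}
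Let $d$ be a projective metric on an open convex set $\Omega\subset\R^n$, and let $H\geq1$. Assume that every point of $\Omega$ has a neighborhood in which
\begin{equation}\label{round}
|x-y|\leq|x-z|\quad\Longrightarrow\quad d(x,y)\leq H\,d(x,z).
\end{equation}
Then there is a convex $C^1$ function on $\Omega$ whose gradient $f$ satisfies
\begin{equation}\label{monotone}
\langle f(x)-f(y),x-y\rangle\geq c\,d(x,y)\,|x-y|,\qquad |f(x)-f(y)|\leq C\,d(x,y)
\end{equation}
for all $x,y\in\Omega$, where $c,C>0$ depend only on $n$ and $H$. In particular, $f$ is a bi-Lipschitz embedding of $(\Omega,d)$ into $\R^n$. It is onto if $d$ is complete.
\end{theo}

Condition (\ref{round}) holds whenever the identity map from $(\Omega,|\cdot|)$ to $(\Omega,d)$ is locally quasisymmetric with a fixed control function. For Busemann-type metrics, and hence for $n=2$, Theorem \ref{positive} is essentially the result of \cite{Kov}. The general case is new. By Corollary \ref{coro}, it is not enough that some homeomorphism other than the identity be quasisymmetric.

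\section{Proof of the theorems}

We begin with some terminology. A segment $[p,q]$ is {\it $\tau$-pure} for a system $\mathcal S$ if it is parallel to no bundle of $\mathcal S$ and if $d_B(p,q)>(1-\tau)d_{\mathcal S}(p,q)$ for some $B\in\mathcal S$.

Given a pseudometric $d$, a {\it $\tau$-chain} on $[p,q]$ consists of finitely many non-overlapping subsegments $[u_j,v_j]$, oriented like $[p,q]$, and of points $z_j,z_j'$. The four oriented segments $[u_j,z_j]$, $[z_j,v_j]$, $[u_j,z'_j]$, $[z'_j,v_j]$ are called {\it sides}. With $b_j=d(u_j,v_j)$, we require that, for every $j$ and each of its sides $[y,y']$,
\begin{equation}\label{chain}
\sum_jb_j>(1-2\tau)\,d(p,q),\qquad |2d(y,y')-b_j|<\tau b_j,\qquad d(z_j,z_j')>\frac{b_j}2.
\end{equation}
Finally, we put
$$m_{\mathcal S}=\sum_{(a,\rho)\in\mathcal S}\rho([0,1]),\qquad \|v\|_{\mathcal S}=\sum_{(a,\rho)\in\mathcal S}\rho([0,1])\,|\ell_a(v)|.$$
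By periodicity,
\begin{equation}\label{far}
d_{\mathcal S}(x,y)\geq\|x-y\|_{\mathcal S}-m_{\mathcal S}.
\end{equation}

We now define systems $\mathcal S_m$ and finite sets $\mathcal E_m$ of $\tau_m$-pure segments, where $\tau_m=2^{-m-2}$. We write $d_m=d_{\mathcal S_m}$. The system $\mathcal S_1$ has two bundles, of slopes $\pm1$ and constant density $1/2$, and $\mathcal E_1$ consists of the segment from $(0,0)$ to $(1,11/10)$.

If $\mathcal S_m$ has $N$ bundles, we refine it with $\theta=\tau_m/(4N)$ and a large $\lambda=\lambda_m$, and we denote by $\varepsilon_m$ the corresponding $\varepsilon$. Adding finitely many bundles of small constant density then gives $\mathcal S_{m+1}$. The added bundles have no ancestors. The choices are made so that the following hold.
\begin{enumerate}
\item[(a)] Each segment of $\mathcal E_m$ carries a $\tau_m$-chain for $d_{m+1}$. The sides of these chains form $\mathcal E_{m+1}$, and they are $\tau_{m+1}$-pure for $\mathcal S_{m+1}$.
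\item[(b)] $d_{m+1}(x,z)+d_{m+1}(z,y)>d_{m+1}(x,y)$ whenever $|x|,|y|,|z|\leq m$ and the Euclidean distance from $z$ to $[x,y]$ is at least $1/m$.
\item[(c)] $m_{\mathcal S_{m+1}}<2$, and $\|v\|_{\mathcal S_{m+1}}>1/2$ for all unit vectors $v$.
\item[(d)] The enlarged windows $(r/4,2R]$ of all the bundles of $\mathcal S_1,\hdots,\mathcal S_m$ are pairwise disjoint. If $m>1$, then $\lambda_m\geq\lambda_{m-1}$ and $\varepsilon_m\leq\varepsilon_{m-1}/(100\lambda_{m-1})$.
\item[(e)] Let $(a,\rho)\in\mathcal S_{m+1}$, and let $I$ be an interval of positive length that lies in the window of no ancestor of this bundle. Then, for every interval $J\subset I$ with $|J|\geq|I|/3$,
$$\frac{\rho(J)}{|J|}\geq\Big(\frac12+2^{-m-1}\Big)\frac{\rho(I)}{|I|}.$$
\item[(f)] $|d_{m+1}-d_m|\leq2^{-m}\gamma_j$ on $Q_j\times Q_j$ for all $j<m$.
\end{enumerate}
In (e), it is the number $|I|$ that is required to lie outside the windows. In (f), the set $Q_j$ and the number $\gamma_j$ are fixed at the end of step $j$. The set $Q_j$ is a closed disc that contains the disc of radius $j$ about the origin and all points of the chains of step $j$. The number $\gamma_j\in(0,1]$ is so small that the inequalities (\ref{chain}) and (b) of that step survive any change of $d_{j+1}$ by at most $\gamma_j$ on $Q_j\times Q_j$. It exists by compactness.
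\medskip

These requirements can be met. The analogues of (c) and (e) hold for $\mathcal S_1$. For large $\lambda$, the refinement of $\mathcal S_m$ satisfies (a) by Lemma \ref{diamonds}. It satisfies (c) and (f), with strict inequalities, by Lemma \ref{refine}$(i)$, and (d) is clear. Property (e) follows from Lemma \ref{refine}$(ii)$ and the inductive hypothesis when $|I|$ is above the window of the parent, and from Lemma \ref{refine}$(iii)$ when $|I|$ is below it.

It remains to secure (b). If $z\notin[x,y]$, then the lines strictly separating $z$ from $[x,y]$ have a nonempty open set of slopes, and any bundle with such a slope makes the triangle inequality strict. By compactness, finitely many slopes suffice for (b), and we may take them parallel to no segment of $\mathcal E_{m+1}$. We add these bundles with constant densities small enough to preserve (a), (c) and (f). They satisfy (e) trivially.
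\medskip

By (f), $d_m$ converges uniformly on compact sets to a continuous pseudometric $d$, which satisfies the inequalities (\ref{chain}) and (b) of every step. To prove Theorem \ref{main}, we have to check that $d$ is complete and projective ({\bf A}), that it has the covering property ({\bf B}), and that it does not embed ({\bf C}).

\paragraph{Analysis of {\bf A}.}
\begin{pro}\label{proA}
The function $d$ is a projective metric that induces the usual topology, and its closed balls are compact.
\end{pro}
{\bf Proof of Proposition \ref{proA}}\quad Additivity along segments passes to the limit. By (b), the triangle inequality is strict whenever $z\notin[x,y]$. The case $x=y$ shows that $d$ separates points. If $|y-x|\geq r>0$, additivity gives
$$d(x,y)\geq\min_{|z-x|=r}d(x,z)>0,$$
so the two topologies agree. Lastly, (\ref{far}) and (c) give $d(x,y)\geq|x-y|/2-2$. Closed balls are therefore compact, and $d$ is complete.\hfill$\blacksquare$

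\paragraph{Analysis of {\bf B}.} The key estimate is uniform over the steps of the construction.
\begin{pro}\label{proB}
For every $k$ and every compact convex set $K$,
$$\nu_{\mathcal S_k}(K)\leq24\,\diam_{d_k}K.$$
\end{pro}
{\bf Proof of Proposition \ref{proB}}\quad We may assume that $K$ has nonempty interior, since the claim is trivial for a segment. We shall find at most four segments in $K$ such that every $B\in\mathcal S_k$ satisfies
\begin{equation}\label{four}
\nu_B(K)\leq6\,\nu_B(c)\quad\mbox{for one of these segments }c.
\end{equation}
Summing over $B$ then proves the proposition.

Let $c_1$ join a leftmost point of $K$ to a rightmost one. Denote by $L$ its horizontal extent and by $a_0$ its slope, and put $I_a=\ell_a(K)$ and $w=|I_{a_0}|$. Every point of $K$ lies vertically above or below $c_1$, and the vertical offsets fill an interval of length $w$. Hence $K$ contains a vertical segment $c_2$ of length at least $w/2$, and, for every $a$,
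\begin{equation}\label{widths}
|I_a\setminus\ell_a(c_1)|\leq w,\qquad|\ell_a(c_1)|=L|a-a_0|,\qquad|\ell_a(c_2)|\geq w/2.
\end{equation}
In particular, one of $\ell_a(c_1)$ and $\ell_a(c_2)$ has length at least $|I_a|/3$. So, by (e), inequality (\ref{four}) holds for every $B=(a,\rho)$ such that $|I_a|$ lies in the window of no ancestor of $B$.
\medskip

Suppose now that $|I_a|$ lies in the window $[r,R]$ of an ancestor $A$ of $B$. We claim that, for every interval $J\subset I_a$,
\begin{equation}\label{ends}
|I_a\setminus J|\leq r/4\quad\Longrightarrow\quad\rho(I_a)\leq5\rho(J).
\end{equation}
Indeed, let $E_1,E_2$ be the two end intervals of $I_a$ of length $r/2$. They do not overlap, they cover $I_a\setminus J$, and $J$ contains at least half of each. By (d), the number $r/2$ lies in no window. Thus (e) gives $\rho(E_i)\leq4\rho(J\cap E_i)$, and (\ref{ends}) follows.

If $w\leq r/4$, then (\ref{widths}) and (\ref{ends}) give (\ref{four}) with $c=c_1$. Otherwise,
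$$r/4<w\leq2|I_a|\leq2R.$$
By (d), this determines $A$ from $K$ alone. Hence all the bundles not yet accounted for descend from a single bundle $A$, say $A\in\mathcal S_m$ with slope $a_A$. Their slopes have the form
$$a_A\pm\varepsilon_m\pm\hdots\pm\varepsilon_{k-1},$$
and by (\ref{widths}) they all lie within $R/L$ of $a_0$.

By (d), two such sums whose signs first differ at index $j$ are at distance between $\varepsilon_j$ and $3\varepsilon_j$. Let $j$ be the smallest index at which two of the remaining bundles differ, so that $\varepsilon_j\leq2R/L$. Divide these bundles into two groups according to their sign at $j$. (If only one bundle remains, there is one group.) Within a group, the slopes either coincide or differ by at most
$$3\varepsilon_{j+1}\leq\frac{6R}{100\lambda_mL}\leq\frac r{8L},$$
since $R=\lambda_m^{2/3}r$.

For each group, pick one of its slopes $a'$ and join two points of $K$ at which $\ell_{a'}$ is smallest and largest. This gives a segment $c$. For any slope $a$ in the group,
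$$|I_a\setminus\ell_a(c)|\leq2L|a-a'|\leq r/4,$$
and (\ref{ends}) yields (\ref{four}).\hfill$\blacksquare$
\medskip

We can now prove statement $(i)$ of the theorem. If two points are within distance $r$ of $x$, then additivity and the triangle inequality put the segment joining them within distance $2r$ of $x$. Applying this twice, we see from Carath\'eodory's theorem that the convex hull $K$ of a closed ball of radius $r$ satisfies $\diam_dK\leq8r$.

By Proposition \ref{proB}, Lemma \ref{cutting}, and the uniform convergence of $d_m$ on $K$, the set $K$ is covered by $C_0k^2$ sets of $d$-diameter at most $200r/k$. Replacing $k$ with $200k$ gives $(i)$.

\paragraph{Analysis of {\bf C}.} We use the fact that, in a Banach space with the Radon--Nikod\'ym property, every uniformly bounded martingale converges almost surely, and hence in $L^1$ (Chatterji \cite{Cha}).
\begin{pro}\label{proC}
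If $(\R^2,d)$ has a bi-Lipschitz embedding into a Banach space $X$, then there is a uniformly bounded $X$-valued martingale that does not converge in $L^1$.
\end{pro}
{\bf Proof of Proposition \ref{proC}}\quad After scaling, the embedding $f$ satisfies $d(x,y)/D\leq\|f(x)-f(y)\|\leq d(x,y)$ for some $D\geq1$. For an oriented segment $e=[p,q]$, put
$$V(e)=\frac{f(q)-f(p)}{d(p,q)},\qquad\mbox{so that }\|V(e)\|\leq1.$$
Define random segments $e_m\in\mathcal E_m$ as follows. The segment $e_1$ is the only element of $\mathcal E_1$. Given $e_m$, choose an index $j$ of its chain with probability $\pi_j$ proportional to $b_j$, and let $e_{m+1}$ be one of the four corresponding sides, chosen uniformly. Write $\mathbb E_m$ for the conditional expectation given $e_1,\hdots,e_m$.

The part of $e_m$ not covered by the chain has relative length less than $2\tau_m$. Therefore
$$\Big\|V(e_m)-\sum_j\pi_jV([u_j,v_j])\Big\|\leq4\tau_m.$$
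By (\ref{chain}), each side $[y,y']$ with index $j$ has $V([y,y'])$ within $\tau_m$ of the vector $2(f(y')-f(y))/b_j$. The average of these four vectors is exactly $V([u_j,v_j])$. Consequently, the drift $Z_m=\mathbb E_mV(e_{m+1})-V(e_m)$ satisfies $\|Z_m\|\leq5\tau_m$. On the other hand,
$$\|V([u_j,z_j])-V([u_j,z_j'])\|\geq\frac{2\|f(z_j)-f(z'_j)\|}{b_j}-2\tau_m\geq\frac1D-2\tau_m,$$
whence $\mathbb E_m\|V(e_{m+1})-V(e_m)\|\geq(1/D-2\tau_m)/4$.

The sequence $Y_m=V(e_m)-\sum_{j<m}Z_j$ is a martingale. It is uniformly bounded because $\sum\tau_m<\infty$, and
$$\mathbb E\|Y_{m+1}-Y_m\|\geq\frac1{4D}-6\tau_m.$$
So it does not converge in $L^1$.\hfill$\blacksquare$
\medskip

This establishes statement $(ii)$ and completes the proof of Theorem \ref{main}.

\paragraph{Proof of Corollary \ref{coro}.} Let $\mathcal H^s$ denote Hausdorff measure for $d$, and let $U$ be a ball with center $x$ and radius $r$. Statement $(i)$ gives $\mathcal H^2(U)=O(r^2)$.

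For $t>0$, the compact set $\Sigma_t=\{d(x,\cdot)=t\}$ meets every ray from $x$ exactly once, so it is a Jordan curve. It has two points at distance $2t$, whence $\mathcal H^1(\Sigma_t)\geq2t$. Eilenberg's inequality (Federer \cite[2.10.25]{Fed}) bounds the upper integral of $\mathcal H^1(\Sigma_t)$ over $0<t<r$ by an absolute constant times $\mathcal H^2(U)$. Thus $\mathcal H^2(U)$ is comparable to $r^2$, which is Ahlfors $2$-regularity.

Two points of $U$ are joined inside $U$ through $x$. Two points outside $U$ are joined outside $U$ by radial segments and a large circle. Hence the space is linearly locally connected. By a theorem of Wildrick \cite{Wil}, a complete, unbounded, Ahlfors $2$-regular, linearly locally connected space homeomorphic to the plane is quasisymmetrically equivalent to the Euclidean plane.

Finally, $d$ is of Busemann type, like every projective metric on the plane. Sending $x$ to the indicator of the set of lines meeting $[0,x]$ is then an isometry into $L^1$.\hfill$\blacksquare$

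\paragraph{Proof of Theorem \ref{positive}.} Fix an open convex set $\Omega'$ with compact closure in $\Omega$. Let $\tilde d_k$ be one of the smooth approximations given by Lemma \ref{smooth}, and let $F$ be its associated function. Fix once and for all a smooth, compactly supported $\varphi\geq0$ on $\R^n$ that equals $1$ on $\{|v|\leq2\}$. Define the symmetric matrix
$$M_{jl}(x)=\int_{\R^n}F(x,v)\,\partial_j\partial_l\varphi(v)\,\mathrm dv.$$

The function $F_{x_i}(x,\cdot)$ is positively homogeneous and smooth away from $0$, hence Lipschitz. We may thus integrate by parts:
$$\partial_iM_{jl}(x)=-\int_{\R^n}F_{x_iv_j}(x,v)\,\partial_l\varphi(v)\,\mathrm dv.$$
By (\ref{hamel}), this is symmetric in $i$ and $j$. As $\Omega'$ is convex, $M$ is the Jacobian of a map $f_k$. As $M$ is symmetric, $f_k$ is a gradient.
\medskip

Next, fix $x$ and put $\alpha=\min_{|v|=1}F(x,v)$, so that
$$\alpha|v|\leq F(x,v)\leq2H\alpha|v|.$$
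Clearly $\|M(x)\|\leq C_nH\alpha$ for a constant $C_n$. For a lower bound, let $e$ be a unit vector. For nonzero $y\in e^\perp$, the function $g_y(t)=F(x,y+te)$ is smooth and convex, and
$$\langle M(x)e,e\rangle=\int_{e^\perp}\int_{\R}g_y''(t)\,\varphi(y+te)\,\mathrm dt\,\mathrm dy.$$
If $|y|\leq1/(4H)$, then $g_y(0)\leq\alpha/2$ and $g_y(\pm1)\geq\alpha$. By convexity, $g_y'(1)-g_y'(-1)\geq\alpha$. Since $\varphi(y+te)=1$ for such $y$ and $|t|\leq1$, we obtain $\langle M(x)e,e\rangle\geq c_nH^{1-n}\alpha$ with $c_n>0$. Altogether, there are $c,C>0$, depending only on $n$ and $H$, such that
$$\langle M(x)v,v\rangle\geq c\,F(x,v)\,|v|,\qquad|M(x)v|\leq C\,F(x,v).$$
Integrating along segments and using (\ref{length}), we see that $f_k$ satisfies (\ref{monotone}) on $\Omega'$ with $\tilde d_k$ in place of $d$.
\medskip

Normalize $f_k$ to vanish at a fixed point. The maps $f_k$ are equicontinuous, because the continuous functions $\tilde d_k$ converge uniformly to $d$. The Arzel\`a--Ascoli theorem and an exhaustion of $\Omega$ give a locally uniform limit $f$ satisfying (\ref{monotone}). It is a continuous monotone gradient, hence the gradient of a convex $C^1$ function.

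By the Cauchy--Schwarz inequality, $f$ is a bi-Lipschitz embedding. Its image is open by invariance of domain. If $d$ is complete, the image is also closed, and so equals $\R^n$.\hfill$\blacksquare$

\section{Some technical lemmas}

In the first three lemmas, the notation is that of the refinement in Section 2. The system $\mathcal S$ and the number $\theta$ are fixed, and asymptotic notation refers to $\lambda\to\infty$.

\begin{lem}\label{average}
Let $\rho\geq0$ be bounded and Lipschitz, and let $g\geq0$ be $1$-periodic with mean $1$. For every interval $J$ and every $\omega>0$,
$$\Big|\int_J\rho(t)g(\omega t)\,\mathrm dt-\rho(J)\Big|\leq\frac{2\sup\rho+\Lip(\rho)|J|}{\omega}.$$
\end{lem}
{\bf Proof of Lemma \ref{average}}\quad On a full period of $g(\omega\,\cdot)$, both integrals lie between $1/\omega$ times the minimum and $1/\omega$ times the maximum of $\rho$ on that period. They therefore differ by at most $\Lip(\rho)/\omega^2$. There are at most $\omega|J|$ full periods in $J$. On each of the two incomplete periods, both integrals lie in $[0,\sup\rho/\omega]$.\hfill$\blacksquare$

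\begin{lem}\label{refine}
As $\lambda\to\infty$:
\begin{enumerate}
\item[$(i)$] $m_{\mathcal S^\lambda}\to m_{\mathcal S}$, and, uniformly on compact sets, $d_{\mathcal S^\lambda}\to d_{\mathcal S}$ and $\|\cdot\|_{\mathcal S^\lambda}\to\|\cdot\|_{\mathcal S}$.
\item[$(ii)$] $\rho_i^\lambda(J)/\rho_i(J)\to1$, uniformly over intervals with $|J|\geq R_i/3$.
\item[$(iii)$] $\max_I\rho_i^\lambda/\min_I\rho_i^\lambda\to1$, uniformly over closed intervals with $|I|\leq r_i$.
\end{enumerate}
\end{lem}
{\bf Proof of Lemma \ref{refine}}\quad By Lemma \ref{average}, the primitive of $\rho_i^\lambda$ converges to that of $\rho_i$ uniformly on compact sets. Since $\varepsilon\to0$, this gives $(i)$. The same lemma bounds the relative error in $(ii)$ by $O(\lambda^{-1/3})$, because $\min\rho_i>0$. Finally, (\ref{profile}) gives
\begin{equation}\label{loglip}
\Lip(\log\rho_i^\lambda)=O(\lambda^i\log\lambda),
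\end{equation}
which implies $(iii)$.\hfill$\blacksquare$

\begin{lem}\label{diamonds}
Let $[p,q]$ be $\tau$-pure for $\mathcal S$, where $0<\tau\leq1/8$, and let $\theta=\tau/(4N)$. For all large $\lambda$, the segment $[p,q]$ carries a $\tau$-chain for $d_{\mathcal S^\lambda}$ whose sides are $(\tau/2)$-pure for $\mathcal S^\lambda$.
\end{lem}
{\bf Proof of Lemma \ref{diamonds}}\quad Write $d'=d_{\mathcal S^\lambda}$. Let $i$ be the index of a bundle whose contribution $D$ to $d_{\mathcal S}(p,q)$ exceeds $(1-\tau)d_{\mathcal S}(p,q)$. Let $\mu$ and $\mu^\lambda$ be the measures on $[p,q]$ obtained by pulling back $\rho_i(t)\,\mathrm dt$ and $\rho^\lambda_i(t)\,\mathrm dt$ through $\ell_{a_i}$. Their total masses are $D$ and $D+o(1)$.

Call $x\in[p,q]$ {\it good} if $h(\lambda^i\ell_{a_i}(x))\geq\theta$ and if, for each $j\neq i$, the fractional part of $\lambda^j\ell_{a_j}(x)$ lies in $[2\theta,1-\theta]$. The first condition fails on a set of $\mu^\lambda$-measure at most $\theta D$. Let $A_j$ be the set where the condition with index $j$ fails. As $[p,q]$ is parallel to no bundle, $A_j$ is periodic along $[p,q]$, with period of order $\lambda^{-j}$, and it occupies a fraction $3\theta$ of each period. We claim that
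$$\mu^\lambda(A_j)=3\theta D+o(1).$$
If $j<i$, then $A_j$ is a union of $O(\lambda^j)$ intervals, so Lemma \ref{average} gives $\mu^\lambda(A_j)=\mu(A_j)+O(\lambda^{j-i})$. Moreover, $\mu(A_j)\to3\theta D$. If $j>i$, then by (\ref{loglip}) the density of $\mu^\lambda$ is constant up to a factor $1+o(1)$ on each period. The two incomplete periods have mass $o(1)$ by Lemma \ref{average}. This proves the claim, and so the good points have $\mu^\lambda$-measure at least $(1-3\tau/4)D-o(1)$.
\medskip

Cut $[p,q]$ into $\lambda^{2N+3}$ equal pieces, and retain those that contain a good point. All estimates below are uniform over the retained pieces. Let $[u,v]$ be one of them, let $x$ be a good point in it, and put $w=v-u$ and $\ell_\pm=\ell_{a_i\pm\varepsilon}$. Decompose
$$w=w_++w_-,\qquad\ell_-(w_+)=\ell_+(w_-)=0,$$
and set $z=u+w_+$ and $z'=u+w_-$. Then $|w_\pm|=O(|w|/\varepsilon)=O(\lambda^{-N-2})$. For every $y$ in the parallelogram $P$ with vertices $u,z,v,z'$, and for every $j$, we thus have
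$$\ell_{a_j\pm\varepsilon}(y)=\ell_{a_j}(x)+O(\lambda^{-N-1}).$$

For $j\neq i$, it follows from (\ref{profile}) that the children of the $j$-th bundle have density $O(\eta)$ on the lines meeting $P$. By (\ref{loglip}), the children of the $i$-th bundle have density $(1+o(1))\kappa/2$ on these lines, where
$$\kappa=\rho_i^\lambda(\ell_{a_i}(x))\geq\theta\min\rho_i.$$
Hence, for $y,y'\in P$,
$$d'(y,y')=(1+o(1))\frac\kappa2\Big(|\ell_+(y'-y)|+|\ell_-(y'-y)|\Big)+O\big(\eta|y'-y|\big).$$

Put $b=\kappa|\ell_{a_i}(w)|$, which is at least a positive constant times $|w|$. The last term above is $O(\eta|w|/\varepsilon)=O(|w|/\lambda)=o(b)$. Also, $\ell_\pm(w_\pm)=\ell_\pm(w)=(1+o(1))\ell_{a_i}(w)$. Therefore $d'(u,v)$, $d'(z,z')$ and $\mu^\lambda([u,v])$ are all equal to $(1+o(1))b$. Each of the four sides has length $(1+o(1))b/2$, and a single child of the $i$-th bundle contributes all of it except $o(b)$.

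Summing over the retained pieces, and using $d'(p,q)\to d_{\mathcal S}(p,q)$, we get
$$\sum d'(u,v)\geq\big((1-3\tau/4)(1-\tau)-o(1)\big)\,d'(p,q)>(1-2\tau)\,d'(p,q)$$
for large $\lambda$. All the inequalities required for the chain and for purity now hold strictly. To finish, we move the points $z$ and $z'$ slightly, so that no side is parallel to a bundle of $\mathcal S^\lambda$.\hfill$\blacksquare$

\begin{lem}\label{cutting}
There is an absolute constant $C_0$ with the following property. For every system $\mathcal S$, compact convex set $K$, integer $k\geq1$ and number $\delta>0$, the set $K$ is covered by $C_0k^2$ sets of $d_{\mathcal S}$-diameter at most $\nu_{\mathcal S}(K)/k+\delta$.
\end{lem}
{\bf Proof of Lemma \ref{cutting}}\quad We use the cutting lemma of Chazelle and Friedman \cite{CF}: given $s$ lines, the plane is covered by $C_0k^2$ closed, possibly unbounded, triangles, the interior of each of which meets at most $s/k$ of the lines.

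Let $d^K$ be defined like $d_{\mathcal S}$, but counting only the lines that meet $K$. It is continuous and equals $d_{\mathcal S}$ on $K$. Let $N$ be the number of bundles and put $\gamma=\delta/(3N)$. For each bundle $(a,\rho)$, split $\ell_a(K)$ into consecutive intervals of weight $\gamma$ and a remainder of smaller weight. Select one line from each full interval, in such a way that all selected lines are distinct. Their number $s$ satisfies $s\gamma\leq\nu_{\mathcal S}(K)$.

If a segment $[x,y]$ meets $t$ selected lines, then $d^K(x,y)\leq(t+3N)\gamma$. So the interior of each triangle of a cutting for these lines has $d^K$-diameter at most $\nu_{\mathcal S}(K)/k+\delta$. By continuity, the same holds for the closed triangle. Intersecting the triangles with $K$ gives the cover.\hfill$\blacksquare$

\begin{lem}\label{smooth}
Assume the hypotheses of Theorem \ref{positive}, and let $\Omega'$ be an open convex set with compact closure in $\Omega$. Then $d$ is the uniform limit on $\Omega'$ of continuous metrics $\tilde d_k$ of the form
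\begin{equation}\label{length}
\tilde d_k(x,x+v)=\int_0^1F(x+tv,v)\,\mathrm dt.
\end{equation}
Here $F=F_k$ is smooth for $v\neq0$, each $F(x,\cdot)$ is a seminorm with $F(x,v)\leq2HF(x,w)$ for $|v|=|w|$, and
\begin{equation}\label{hamel}
F_{x_iv_j}=F_{x_jv_i}\qquad(v\neq0).
\end{equation}
\end{lem}
{\bf Proof of Lemma \ref{smooth}}\quad Equip the affine group of $\R^n$ with a right Haar measure, and let $\chi_k$ be smooth probability densities whose compact supports shrink to the identity. For large $k$, put
$$\tilde d_k(x,y)=\int d(gx,gy)\,\chi_k(g)\,\mathrm dg,\qquad x,y\in\Omega'.$$
This is a continuous metric, additive along segments, and $\tilde d_k\to d$ uniformly.

Given $x_0\neq y_0$, for $(x,y)$ near $(x_0,y_0)$ there is an invertible affine map $T$, depending smoothly on $(x,y)$, with $Tx_0=x$ and $Ty_0=y$. Then
$$\tilde d_k(x,y)=\int d(gx_0,gy_0)\,\chi_k(gT^{-1})\,\mathrm dg,$$
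so $\tilde d_k$ is smooth off the diagonal.

Let $\nabla_1$ denote the gradient in the first variable. For $v\neq0$ and any small $s>0$, additivity gives
$$F(x,v):=\lim_{t\downarrow0}\frac{\tilde d_k(x,x+tv)}t=-\big\langle\nabla_1\tilde d_k(x,x+sv),v\big\rangle.$$
Hence $F$ is smooth for $v\neq0$ and positively homogeneous in $v$, and (\ref{length}) holds by additivity. The symmetry of $\tilde d_k$ and the triangle inequality then show that $F(x,\cdot)$ is a seminorm.

Let $|v|=|w|$. For large $k$, the linear part $A$ of every $g$ in the support of $\chi_k$ satisfies $|Av|\leq2|Aw|$. By (\ref{round}) and compactness,
$$d\big(gx,g(x+tv/2)\big)\leq H\,d\big(gx,g(x+tw)\big)$$
for all such $g$ and all small $t>0$. Integrating in $g$ and letting $t\downarrow0$ gives $F(x,v)\leq2HF(x,w)$.

Finally, let $y\neq x$ and $\xi=-\nabla_1\tilde d_k(x,y)$. The triangle inequality gives $\langle\xi,w\rangle\leq F(x,w)$ for all $w$, with equality at $w=y-x$. Thus
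$$-\nabla_1\tilde d_k(x,y)=(\nabla_vF)(x,y-x).$$
Differentiating in $x$, we find that the matrix $F_{v_jx_i}-F_{v_jv_i}$ is symmetric at $(x,y-x)$, being the negative of a Hessian. By homogeneity, (\ref{hamel}) follows for all $v\neq0$.\hfill$\blacksquare$

\end{document}
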